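\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=0.9in]{geometry}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\bfE}{\mathbf{E}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\bfi}{\mathbf{i}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Sharp shape theorems for inhomogeneous corner growth models with arbitrary parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

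\begin{document}
\maketitle

\begin{abstract}
We study corner growth with exponential or geometric weights of rate $a_i+b_j$ at site $(i,j)$, assuming only that the rates are positive. We find, up to absolute constants, the error in the variational formula for the last-passage time, the variance, and the distance to the Tracy--Widom distribution. We also give necessary and sufficient conditions for the shape theorem, both in probability and almost surely.
\end{abstract}

\section{Introduction}

In the corner growth model, a random cluster fills the quadrant $\bbN^2$. Given nonnegative weights $W(i,j)$, the site $(m,n)$ is absorbed at the last-passage time
\[
G(m,n)=\max_\pi\sum_{(i,j)\in\pi}W(i,j),
\]
where $\pi$ runs over the up-right paths from $(1,1)$ to $(m,n)$. For i.i.d.\ exponential or geometric weights, $G(n,n)$ grows linearly at an explicit speed and has Tracy--Widom fluctuations of order $n^{1/3}$ \cite{Rost,Joh00}.

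We consider the inhomogeneous versions of these two models. Let $\bfa=(a_i)$ and $\bfb=(b_j)$ be real sequences with $a_i+b_j>0$ for all $i,j$. The weights are independent, and
\[
\bfP(W(i,j)\ge x)=e^{-(a_i+b_j)x}
\]
for $x\in\bbR_+$ in the \emph{exponential model} and for $x\in\bbZ_+$ in the \emph{geometric model}. (The usual geometric parameters are $e^{-a_i}$ and $e^{-b_j}$.) A weight of rate $r$ has mean $\psi(r)=1/r$ and $\psi(r)=1/(e^r-1)$, respectively. Emrah \cite{Emrah} drew $(\bfa,\bfb)$ from a jointly ergodic law on positive sequences and proved that $n^{-1}G(\lfloor ns\rfloor,\lfloor nt\rfloor)$ converges a.s.\ to
\begin{equation}\label{g}
g(s,t)=\inf_{z\in[-\underline\alpha,\underline\beta]}\{s\E\psi(a_1+z)+t\E\psi(b_1-z)\},
\end{equation}
where $\underline\alpha$ and $\underline\beta$ are the essential infima of $a_1$ and $b_1$. The analogue of \eqref{g} for a finite rectangle is
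\begin{equation}\label{M}
M=\min_{-\min_{i\le m}a_i<z<\min_{j\le n}b_j}S(z),\qquad S(z)=\sum_{i=1}^m\psi(a_i+z)+\sum_{j=1}^n\psi(b_j-z).
\end{equation}
Emrah, Janjigian and Sepp\"al\"ainen \cite{EJS} showed that, in the exponential model, $M$ gives the first-order growth of $G=G(m,n)$ for deterministic parameters, provided that the smallest rate does not decay too fast with $m+n$.

Our main result determines the accuracy of \eqref{M} for every choice of parameters. Let $\zeta$ be the minimizer and put $\sigma=(S''(\zeta)/2)^{1/3}$. Then
\begin{equation}\label{main}
M-\bfE G\asymp\sqrt{\Var G}\asymp\sigma
\end{equation}
with absolute constants, except that $\sigma^3$ replaces $\sigma$ in the geometric model when $\sigma<1$. In the exponential model, $G/M\to1$ in probability if and only if the largest mean weight is $o(M)$. We prove a corresponding criterion for geometric weights, and an exact criterion for a.s.\ convergence over the whole quadrant. Finally, the Kolmogorov distance from $(G-M)/\sigma$ to the Tracy--Widom law is of exact order $S^{(4)}(\zeta)/\sigma^5$.

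The arguments have to be uniform even when $\zeta$ is very close to poles of $S$. We bound the right tail from above with the stationary models of \cite{Emrah}. For the matching lower bound, we show that the correlation kernel of the associated Schur measure has positive entries beyond $M+\sigma$, so that only its trace has to be estimated. For the left tail, a maximum principle for rectangular Schur polynomials shows that $-\log\bfP(G\le N)$ has nonincreasing second differences. This carries information from the right tail to the left tail. The Tracy--Widom estimate rests on a lemniscate that is a descent contour for all parameters at once.

\textbf{Literature review.}
The closest works are \cite{EJS} and the thesis \cite{Thesis}. The latter proves a Tracy--Widom limit and a right tail bound for the ergodic geometric model, in the directions where $g$ is strictly concave. It uses the centering \eqref{M}, following Gravner, Tracy and Widom \cite{GTW}. It leaves open a left tail bound, and a.s.\ convergence when $\bfa$ and $\bfb$ are only separately ergodic. Theorem \ref{T2} and Corollary \ref{C} provide both. Right tail large deviations in the ergodic exponential model are studied in \cite{EJ}. Limit laws for particular families of parameters, several of them different from Tracy--Widom, appear in \cite{BBP,BP,Joh08,BJS}. For homogeneous exponential weights, fluctuation bounds of optimal order have been derived from stationary models in \cite{BCS,EGO}.

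Lemma \ref{mgf} is a consequence of an identity of Rains \cite{Rains}, and we use the change of measure of \cite{EJS2} to prove it. Log-concavity of the law of $G$ is proved in \cite{BKM}; Lemma \ref{mono} is a statement about one further derivative. For the classical Gaussian and Laguerre ensembles, the rate $n^{-2/3}$ and the correction terms are known \cite{ElK,Choup,Bor}, and \eqref{edge} has the form found in \cite{Bor}. We compute its coefficients with Virasoro constraints, a method brought to Fredholm determinants in \cite{ASvM}. Condition \eqref{crit} is modeled on Prokhorov's criterion for the strong law of large numbers.

\textbf{Outline.} Section \ref{S2} states the results. Section \ref{S3} collects estimates on $S$. Sections \ref{S4} and \ref{S5} treat the two tails and prove \eqref{main}. The shape criteria are proved in Section \ref{S6} and the Tracy--Widom estimate in Section \ref{S7}.

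\textbf{Notation and conventions.} The letters $c,C$ denote positive absolute constants that may change between occurrences, and $x\asymp y$ means $cy\le x\le Cy$. Constants implied by $O(\cdot)$ are also absolute, except in the last paragraph of the paper. We write $\bfE$ for expectation over the weights, $\E$ for expectation over random parameters, $\bfi=\sqrt{-1}$, $x^+=x\vee0$, and $\|\cdot\|_1$ for the trace norm. The Tracy--Widom GUE distribution function is $F$.

\section{Results}\label{S2}

An \emph{array} is a finite list $a_1,\dots,a_m,b_1,\dots,b_n$ with $a_i+b_j>0$, together with a choice of model. The function $S$ is strictly convex and tends to $\infty$ at both ends of its domain, so $\zeta$ is well defined. Call the array \emph{degenerate} if the model is geometric and $\sigma<1$. In the geometric model $\psi\le\psi''$, so
\begin{equation}\label{Msig}
M\le2\sigma^3.
\end{equation}
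In particular, degenerate arrays have $M<2$.

\begin{thm}\label{T1}
For every nondegenerate array, $M-\bfE G\asymp\sqrt{\Var G}\asymp\sigma$. For every degenerate array, $M-\bfE G\asymp\sqrt{\Var G}\asymp\sigma^3$.
\end{thm}

Let $I(x)=\int(x-S(z))^+dz$, where the integral is over the domain of $S$.

\begin{thm}\label{T2}
Consider a nondegenerate array.
\begin{enumerate}[(a)]
\item Let $x=M+s\sigma$ with $s\ge1$, and assume $x\in\bbZ$ in the geometric model. Then
\[
cs^{-8}e^{-I(x)}\le\bfP(G\ge x)\le e^{-I(x)}\le e^{-s/2}.
\]
\item $\bfP(G\le M-s\sigma)\le e^{-cs^2}$ for $s\ge0$.
\end{enumerate}
\end{thm}

Among bounds valid for all arrays, the powers of $s$ in $e^{-s/2}$ and $e^{-cs^2}$ are optimal: consider a single weight, and a long row of i.i.d.\ weights. We do not claim that (b) is sharp for each individual array. By Borel--Cantelli, if a nondegenerate array of size $m\times n$ is given for each $(m,n)$, then under any coupling, a.s.\ $|G-M|\le C\sigma\log(m+n)$ for all large $m+n$.

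Let $\lambda=\min_{i\le m}a_i+\min_{j\le n}b_j$ be the smallest rate. Put $\Lambda=\lambda M$ in the exponential model and $\Lambda=(\lambda\wedge1)M$ in the geometric model.

\begin{thm}\label{T3}
The following hold in both models.
\begin{enumerate}[(a)]
\item Along any sequence of arrays, $G/M\to1$ in probability if and only if $\Lambda\to\infty$.
\item Fix infinite sequences $\bfa,\bfb$ and one field of weights on $\bbN^2$. For $r\in\bbZ_+$, let
\[
\Lambda_r=\inf\{\Lambda(m,n):2^r\le M(m,n)<2^{r+1}\},\qquad\inf\emptyset=\infty.
\]
Then a.s.\ $G(m,n)/M(m,n)\to1$ as $M(m,n)\to\infty$, uniformly over the quadrant, if and only if
\begin{equation}\label{crit}
\sum_{r\ge0}e^{-\epsilon\Lambda_r}<\infty\quad\text{for every }\epsilon>0.
\end{equation}
\end{enumerate}
\end{thm}

We turn to the distribution of the error. Define
\[
\kappa=\frac{S'''(\zeta)}{6\sigma^4},\qquad L=\frac{S^{(4)}(\zeta)}{24\sigma^5}.
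\]
In the exponential model, $L=\sum r^{-5}/(\sum r^{-3})^{5/3}$, where $r$ runs over the $m+n$ numbers $a_i+\zeta$ and $b_j-\zeta$. This ratio plays the role of the Lyapunov ratio in the Berry--Esseen theorem. Below, $k$ ranges over $\bbR$ and $h=0$ in the exponential model, while $k$ ranges over $\bbZ$ and $h=1/\sigma$ in the geometric model.

\begin{thm}\label{T4}
For every nondegenerate array,
\begin{equation}\label{BE}
D:=\sup_k\Big|\bfP(G\le k)-F\Big(\frac{k-M}\sigma\Big)\Big|\asymp L.
\end{equation}
Moreover, with $x=(k-M)/\sigma$ and uniformly in $k$,
\begin{equation}\label{edge}
\bfP(G\le k)=F(x)+\Big(\frac{\kappa^2}4-\frac L5\Big)x^2F'(x)+\Big(\frac{\kappa^2}8-\frac L5-\frac{h^2}{12}\Big)F''(x)+O(L^{7/6}).
\end{equation}
\end{thm}

Thus $(G-M)/\sigma$ converges in law to $F$ along a sequence of nondegenerate arrays if and only if $L\to0$. We have not optimized the exponent $7/6$, nor the exponent $8$ in Theorem \ref{T2}.

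For an example, take the exponential model with $m=n$ and all parameters equal to $1$, except that $l\in[1,n]$ of the $a_i$ equal $-1/2$. The equation $S'(\zeta)=0$ gives $\zeta-1/2\asymp\sqrt{l/n}$ and $\zeta\le3/4$. Hence $\Var G\asymp nl^{-1/3}$ and $D\asymp l^{-2/3}$, uniformly in $l$ and $n$. Every fluctuation exponent in $[1/3,1/2]$ occurs.

The theorems of \cite{Emrah} follow, and joint ergodicity is not needed.

\begin{cor}\label{C}
In either model, let $\bfa$ and $\bfb$ each be a stationary ergodic sequence in $(0,\infty)$, with arbitrary joint law. Then a.s.\ $n^{-1}G(\lfloor ns\rfloor,\lfloor nt\rfloor)\to g(s,t)$ for all $s,t>0$.
\end{cor}

\begin{proof}
Suppose first that $g$ is finite. Evaluating $S$ at rational $z\in(-\underline\alpha,\underline\beta)$, or at $z=0$ if this interval is empty, the ergodic theorem gives $\limsup M/n\le g(s,t)$. Along a subsequence with $\zeta\to z^*\in[-\underline\alpha,\underline\beta]$, we have
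\[
\liminf M/n\ge s\E\psi(a_1+z')+t\E\psi(b_1-z'')\quad\text{for rational }z''<z^*<z'.
\]
Monotone convergence gives $M/n\to g(s,t)$.

It remains to check \eqref{crit}, which is clear if $\underline\alpha+\underline\beta>0$. Otherwise $\E[1/a_1]<\infty$. Since $M(m,n)\ge\sum_{i\le m}\psi(a_i+b_1)$, a.s.\ there is $K<\infty$ such that $m\le KM(m,n)$ for all $m,n$. Thus
\[
e^{-\epsilon\Lambda_r}\le e^{-\epsilon2^r}+\sum_{i\le K2^{r+1}}e^{-\epsilon2^ra_i}.
\]
For each fixed $K$ and $\epsilon$, the right side is a.s.\ summable in $r$, because $\E\sum_r2^re^{-\epsilon2^ra_1}\le C\epsilon^{-1}\E[1/a_1]$.

If $g$ is infinite, then $\underline\alpha=\underline\beta=0$. Add $\delta>0$ to all parameters. This lowers the weights in the natural coupling, and the new limit is at least $s\E\psi(a_1+2\delta)+t\E\psi(b_1+2\delta)$. Let $\delta\downarrow0$.
\end{proof}

\section{Estimates on the variational formula}\label{S3}

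Replacing $(a_i,b_j)$ by $(a_i+\zeta,b_j-\zeta)$ does not change the rates. When working with one array we therefore assume $\zeta=0$, so that all $a_i,b_j>0$. Exchanging $\bfa$ with $\bfb$ preserves the law of $G$ and turns $S(z)$ into $S(-z)$.

If $W(i,j)$ are exponential weights, then $\lfloor W(i,j)/\epsilon\rfloor$ are geometric weights with parameters $\epsilon a_i,\epsilon b_j$. Mark their quantities with a subscript $\epsilon$. We have $|\epsilon G_\epsilon-G|\le\epsilon(m+n)$, and $\epsilon S_\epsilon(\epsilon z)\to S(z)$ locally uniformly with all derivatives as $\epsilon\downarrow0$. Hence
\[
\epsilon M_\epsilon\to M,\quad\epsilon\sigma_\epsilon\to\sigma,\quad\kappa_\epsilon\to\kappa,\quad L_\epsilon\to L,\quad I_\epsilon(x/\epsilon)\to I(x).
\]
As $G$ has a continuous law, it suffices to prove Theorems \ref{T1}, \ref{T2} and \ref{T4} for geometric weights. \emph{Outside Section \ref{S6}, the model is geometric and, unless stated otherwise, $h=1/\sigma\le1$.}

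Let $\nu$ be the sum of the point masses $|t|(t^2-h^2/4)\delta_t$ over the $m+n$ numbers $t=-\frac h2\coth\frac{a_i}2$ and $t=\frac h2\coth\frac{b_j}2$. Let $T$ be the largest of the $|t|$. For $y>0$, let $z_-<0<z_+$ solve $S(z)=M+y$. Then $I'(M+y)=z_+-z_-\le\lambda$.

\begin{lem}\label{rep}
The measure $\nu$ is a probability measure, and
\begin{equation}\label{Srep}
S(z)-M=\sigma w^2\int\frac{\nu(dt)}{1-tw},\qquad w=\frac2h\tanh\frac z2.
\end{equation}
Furthermore:
\begin{enumerate}[(a)]
\item $T\le3/2$ and $a_i,b_j\ge2/(3\sigma)$. In particular, $\lambda\ge1/\sigma$.
\item $\frac12\sigma^3z^2\le S(z)-M\le2\sigma^3z^2$ if $|z|\le1/(3\sigma)$, and $S(z)-M\ge\sigma^2|z|/6$ if $|z|\ge1/(3\sigma)$.
\item If $y\ge\sigma$, then $1/(3\sigma)\le|z_\pm|\le6y/\sigma^2$, $|S'(z_\pm)|\ge\sigma^2/6$ and $I(M+y)\ge y/(2\sigma)$.
\item $\kappa=\int t\,d\nu$ and $L=\int t^2d\nu-h^2/6$. Also $h^2\le12L$, $\kappa^2\le L+h^2/6$, $L\le9/4$ and $T\le CL^{1/5}$.
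\end{enumerate}
\end{lem}

\begin{proof}
Since $\psi(r)=\frac12\coth\frac r2-\frac12$, the addition formula gives, for $t=\frac h2\coth\frac b2$,
\[
\psi(b-z)-\psi(b)=\sigma\Big(t^2-\frac{h^2}4\Big)\Big(w+\frac{tw^2}{1-tw}\Big).
\]
The terms $\psi(a_i+z)$ are obtained by changing the signs of $z$ and $w$. In the sum, the terms linear in $w$ cancel because $S'(0)=0$. This proves \eqref{Srep}. Insert $w=\sigma z-h^2(\sigma z)^3/12+\cdots$ and compare the coefficients of $z^2,z^3,z^4$. This gives $\nu(\bbR)=1$ and the formulas for $\kappa$ and $L$.

For (a), use $(T-h/2)^3\le T(T^2-h^2/4)\le1$ and $\frac12\coth\frac r2\ge1/r$. If $|z|\le1/(3\sigma)$, then $0.99\sigma|z|\le|w|\le\sigma|z|$ and $|tw|\le1/2$. This gives the first part of (b), and convexity gives the second. Part (c) follows from (b) and convexity; in particular $I(M+y)\ge\frac2{3\sigma}(y-\frac29\sigma)$.

Finally, $h/2\le|t|\le3/2$ on the support of $\nu$, and $\kappa^2\le\int t^2d\nu$. This gives the first three inequalities in (d). Either $T\le h$, or $\frac34T^5\le\int t^2d\nu\le3L$, which gives the last.
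\end{proof}

The bounds in (a) and (b) pass to the exponential model by the limit above, as does \eqref{chern} below.

\section{The right tail}\label{S4}

For $z$ in the domain of $S$, add independent geometric boundary weights $W(i,0)$ of rate $a_i+z$ and $W(0,j)$ of rate $b_j-z$, with $W(0,0)=0$. Let $\widehat G(i,j)$ be the last-passage time from $(0,0)$. By \cite[Proposition 4.1]{Emrah}, the increments $\widehat G(m,j)-\widehat G(m,j-1)$, $1\le j\le n$, are independent and geometric with rates $b_j-z$. In particular,
\begin{equation}\label{stat}
\bfE\widehat G(m,n)=S(z).
\end{equation}

\begin{lem}\label{mgf}
For $z<z'$ in the domain of $S$, we have $\bfE e^{(z'-z)G}\le\exp\int_z^{z'}S$. Consequently,
\begin{equation}\label{chern}
\bfP(G\ge x)\le e^{-I(x)}\quad\text{for all real }x\ge M.
\end{equation}
\end{lem}

\begin{proof}
Give $W(i,0)$ the rate $a_i+z'$ and $W(0,j)$ the rate $b_j-z$. We have
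\[
G\le\widehat G(m,n)=\sum_iW(i,0)+\sum_j\big(\widehat G(m,j)-\widehat G(m,j-1)\big).
\]
Tilting by $\exp((z'-z)\sum_iW(i,0))$ changes the rates $a_i+z'$ to $a_i+z$. Under the tilted law, the increments have the distribution just described. Thus
\[
\bfE e^{(z'-z)\widehat G(m,n)}=\prod_i\frac{1-e^{-a_i-z'}}{1-e^{-a_i-z}}\prod_j\frac{1-e^{-b_j+z}}{1-e^{-b_j+z'}}=\exp\int_z^{z'}S.
\]
For \eqref{chern}, apply Markov's inequality with $z=z_-$ and $z'=z_+$.
\end{proof}

We next recall the exact formulas. Put $p_i=e^{-a_i}$, $q_j=e^{-b_j}$ and
\[
\Psi(Z)=\prod_{i=1}^m\frac{1-p_i/Z}{1-p_i}\prod_{j=1}^n\frac{1-q_j}{1-q_jZ}.
\]
Let $A_k$ be the coefficient of $Z^k$ in $\Psi$ and $B_k$ the coefficient of $Z^{-k}$ in $1/\Psi$, both expanded on $|Z|=1$. By the RSK correspondence, $G$ has the law of $\mu_1$, where $\mu$ is a random partition with probabilities proportional to the product of Schur polynomials $s_\mu(p)s_\mu(q)$ \cite{Joh01}. Okounkov's theorem \cite{Ok,BO} states that $\{\mu_i-i\}$ is determinantal with kernel $(x,y)\mapsto\sum_{l\ge1}A_{x+l}B_{y+l}$. For $k\in\bbZ$, let $N_k=\#\{i:\mu_i-i\ge k-1\}$. Then
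\begin{equation}\label{det}
\bfE(1-\tau)^{N_k}=\det(1-\tau K_k),\qquad\bfP(G<k)=\det(1-K_k),
\end{equation}
where $K_k$ is the product of the Hankel matrices $(A_{k+i+j})_{i,j\ge0}$ and $(B_{k+i+j})_{i,j\ge0}$. Note that
\begin{equation}\label{f}
\Psi(e^z)e^{-kz}=e^{f(z)},\qquad f(z)=\int_0^z(S(u)-k)\,du.
\end{equation}

\begin{lem}\label{coef}
If $k=M+y$ is an integer and $y\ge\sigma$, then $A_k,B_k>0$ and $A_kB_k\ge c\sigma^4y^{-6}e^{-I(k)}$.
\end{lem}

\begin{proof}
We show that $A_k\ge c\sigma^2y^{-3}e^{f(z_+)}$. Exchanging $\bfa$ and $\bfb$ then gives $B_k\ge c\sigma^2y^{-3}e^{-f(z_-)}$, and $f(z_+)-f(z_-)=-I(k)$.

\emph{Step 1: the steepest descent curve.} Continue $f$ to $z=\xi+\bfi\theta$ with $\xi\ge z_+$ and $0<\theta<\pi$. Then
\[
\im f=\sum_\rho\chi_\rho(\theta)-k\theta,\qquad\chi_\rho(\theta)=-\arg(1-\rho e^{\bfi\theta})\in(0,\pi),
\]
where $\rho$ runs over the numbers $p_ie^{-\xi}$ and $q_je^\xi$. We have
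\[
2\chi_\rho'(\theta)=\frac{1-\rho^2}{1-2\rho\cos\theta+\rho^2}-1.
\]
If $\rho<1$, then $\chi_\rho$ is strictly concave and vanishes at $0$. If $\rho\ge1$, then $\chi_\rho'<0$ and $\chi_\rho(0+)\ge\pi/2$. In both cases $\chi_\rho(\theta)/\theta$ has negative derivative. Therefore so does $\theta^{-1}\im f$, which decreases from $S(\xi)-k$ (or from $\infty$, if $\xi\ge\min b_j$) to $-k$.

It follows that for $\xi>z_+$ there is a unique zero $\theta(\xi)$ of $\im f$, that it is smooth in $\xi$, and that $\theta(\xi)\to0$ as $\xi\downarrow z_+$. At this zero, $\re f'=\partial_\theta\im f<0$. Along the curve $\xi+\bfi\theta(\xi)$ the function $f$ is real, so $df/d\xi=(1+\theta'(\xi)^2)\re f'<0$. Also, $e^f\to0$ as $\xi\to\infty$, uniformly in $\theta$. We may thus parametrize the curve by $\tau=f(z_+)-f\in(0,\infty)$.

By Cauchy's formula, $A_k=\pi^{-1}\im\int_{z_+}^{z_++\bfi\pi}e^fdz$. Deform the path so that it follows the curve to infinity and returns along $\im z=\pi$. On this line $e^fdz$ is real. Integration by parts gives
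\begin{equation}\label{Apos}
A_k=\frac1\pi\int e^f\,d\theta=\frac{e^{f(z_+)}}\pi\int_0^\infty\theta(\tau)e^{-\tau}d\tau>0.
\end{equation}

\emph{Step 2: the curve near $z_+$.} Let $d=1/(5y)$, so that $z_+\ge d$ by Lemma \ref{rep}(c). Each summand of $S$ lies above its tangent at $0$, and at $z_+$ the excesses add up to $y$. Hence
\[
\frac1{b_j-z_+}-\frac12\le\psi(b_j-z_+)\le y+\psi(b_j)+b_j|\psi'(b_j)|\le y+\frac2{b_j}\le4y.
\]
So all the numbers $r=a_i+z_+$ and $r=b_j-z_+$ are at least $d$. For such $r$ and complex $|u|\le d/2$,
\[
|\psi''(r+u)|\le\psi''(r-d/2)\le C\psi''(r+d/2).
\]
The first inequality follows from $\psi''(r)=\sum_{l\ge1}l^2e^{-lr}$. The second follows from $\psi''=\psi(1+\psi)(1+2\psi)$ and $|\psi'(r)|/\psi(r)\le1+1/r$.

Put $V=S'(z_+)\ge\sigma^2/6$. As $S'(z_+-d/2)\ge0$, we obtain
\[
\max_{|u|\le d/2}|S''(z_++u)|\le C\min_{[z_+-d/2,\,z_+]}S''\le CV/d.
\]
Thus $|S'(z_++u)-V|\le V/10$ for $|u|\le\delta:=c_1/y$, with $c_1$ a small absolute constant. In particular, $0.9V\delta\le y$, so $V\delta^2\le C$. On the same disc,
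\[
|f(z_++u)-f(z_+)-Vu^2/2|\le V|u|^2/20.
\]
Until the curve leaves the disc, we therefore have $\re u^2<0$ and $0.45V|u|^2\le\tau\le0.55V|u|^2$. Hence $\theta(\tau)^2\ge|u|^2/2\ge\tau/(1.1V)$ for $\tau\le0.45V\delta^2$. The last integral in \eqref{Apos} is then at least $cV\delta^3\ge c\sigma^2y^{-3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(a)]
The upper bounds are \eqref{chern} and Lemma \ref{rep}(c). For the lower bound, write $k=x$ and $y=s\sigma$. By Lemma \ref{coef}, $K_k$ has positive entries. Hence the series
\[
-\log\det(1-\tau K_k)=\sum_{j\ge1}\tau^j\tr(K_k^j)/j
\]
has positive coefficients. By \eqref{det}, the determinant is at least $\bfP(G=0)>0$ for $\tau\in[0,1]$. So the left side is analytic near $[0,1]$, and by Pringsheim's theorem the series converges to it at $\tau=1$. Therefore
\[
\bfP(G\ge k)\ge1-e^{-\tr K_k},\qquad\tr K_k=\sum_{l\ge0}(l+1)A_{k+l}B_{k+l}.
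\]
For $0\le l\le\sigma/s$, we have $y+l\le2y$, and Lemma \ref{rep}(c) gives $I(k+l)-I(k)\le24ly/\sigma^2\le24$. These terms alone give $\tr K_k\ge c(\sigma/s)^2\sigma^4y^{-6}e^{-I(k)}=cs^{-8}e^{-I(k)}$.
\end{proof}

At $k=\lceil M+\sigma\rceil$ we have $s\le2$ and $I(k)\le12s^2$. Hence there is an absolute $c_0>0$ such that
\begin{equation}\label{c0}
\bfP(G\ge M+\sigma)\ge c_0.
\end{equation}

\section{The left tail, the mean and the variance}\label{S5}

For $N\in\bbZ_+$, let $\phi(N)=-\log\bfP(G\le N)$. For $N\ge1$, let $u_N=\phi(N+1)-2\phi(N)+\phi(N-1)$.

\begin{lem}\label{mono}
The sequence $(u_N)$ is nonnegative and nonincreasing.
\end{lem}

\begin{proof}
Let $d=m+n$ and $\mathbf x=(1/p_1,\dots,1/p_m,q_1,\dots,q_n)$. By continuity we may assume that these numbers are distinct. For $N\ge0$ and $0\le l\le d$, let $R_{N,l}=s_{(N^l)}(\mathbf x)>0$, where $(N^l)$ is the rectangle with $l$ rows of length $N$. We use three standard facts about Schur polynomials (see \cite[Chapter I]{Mac} and \cite{Kir}).

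First, the branching rule and complementation in the rectangle give
\[
R_{N,m}=(p_1\cdots p_m)^{-N}\sum_{\mu_1\le N}s_\mu(p)s_\mu(q).
\]
Second, the Desnanot--Jacobi identity applied to the Jacobi--Trudi determinant gives
\[
R_{N,l}^2=R_{N+1,l}R_{N-1,l}+R_{N,l+1}R_{N,l-1}\qquad(N\ge1,\ 0<l<d).
\]
Third, let $x_1>\dots>x_d$ be the entries of $\mathbf x$. By the bialternant formula, $R_{N,l}/(x_1\cdots x_l)^N$ has a positive limit as $N\to\infty$.

Write $\Delta_N$ and $\Delta_l$ for centered second differences. Set $u_{N,l}=-\Delta_N\log R_{N,l}$ and $v_{N,l}=-\Delta_l\log R_{N,l}$. Then $u_N=u_{N,m}$, and $u_{N,0}=u_{N,d}=v_{0,l}=0$. For $N\ge1$ and $0<l<d$,
\[
e^{-u_{N,l}}+e^{-v_{N,l}}=1,\qquad\Delta_lu_{N,l}=\Delta_Nv_{N,l}.
\]
In particular, $u_{N,l}$ and $v_{N,l}$ are positive there. The differences $U_{N,l}=u_{N+1,l}-u_{N,l}$ and $V_{N,l}=v_{N,l}-v_{N+1,l}$ have the same sign and satisfy
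\[
2U_{N,l}+2V_{N,l}=U_{N,l+1}+U_{N,l-1}+V_{N+1,l}+V_{N-1,l}.
\]
Taking positive parts yields $\Delta_lU^++\Delta_NV^+\ge0$.

Now $V_{0,l}=-v_{1,l}<0$, and $V_{N,l}\to\log(x_{l+1}/x_l)<0$ as $N\to\infty$. So $U^+$ and $V^+$ have finite support. Multiply the last inequality by $l(d-l)$ and sum over $N\ge1$ and $0<l<d$. Summation by parts gives
\[
0\le-2\sum_{N,l}U_{N,l}^+-\sum_ll(d-l)V_{1,l}^+.
\]
Hence $U^+\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(b)]
Since $\phi(N)\to0$, we have $\phi(N)=\sum_{j\ge1}ju_{N+j}$. Let $N_0=\lceil M+\sigma\rceil-1\ge M$. By \eqref{c0}, $\phi(N_0)\ge c_0$. By part (a), there is an integer $1\le J\le C\sigma$ with $\phi(N_0+J)\le c_0/4$. Using Lemma \ref{mono} for $j\le2J$, and $j\le2(j-J)$ for $j>2J$, we get
\[
c_0\le3J^2u_{N_0+1}+2\phi(N_0+J).
\]
Thus $u_{N_0+1}\ge c/\sigma^2$. For $0\le N\le M-s\sigma$, Lemma \ref{mono} now gives $\phi(N)\ge\frac12(N_0+1-N)^2u_{N_0+1}\ge cs^2$.
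\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\sigma\ge1$ and $X=(G-M)/\sigma$. Theorem \ref{T2} gives $\bfE X^2\le C$, which proves both upper bounds. Let $0<\epsilon\le1/3$. Lemma \ref{mgf} with $z=0$ and $z'=\epsilon/\sigma$, together with Lemma \ref{rep}(b), gives $\bfE e^{\epsilon X}\le e^{2\epsilon^3/3}\le1+\epsilon^3$. On the other hand, $e^{\epsilon X}\ge1+\epsilon X+\frac12\epsilon^2\one_{\{X\ge1\}}$. By \eqref{c0},
\[
-\bfE X\ge c_0\epsilon/2-\epsilon^2.
\]
Take $\epsilon=c_0/4$ to obtain $-\bfE X\ge c$. Since $\bfE X<0$, we also have $\Var X\ge\bfP(X\ge1)\ge c_0$.

Now let $\sigma<1$. By \eqref{Msig}, $\psi(r)\le2$ whenever $r$ is one of $a_i$, $b_j$, $a_i+b_j$. For these $r$, the numbers $e^{-r}$, $\psi(r)$, $|\psi'(r)|$, $\psi''(r)$ are comparable. As $S'(0)=0$, it follows that $\sum p_i\asymp\sum q_j\asymp\sigma^3$. So the sum of all the weights has mean and variance of order $\sigma^6$, and $-\log\bfP(G=0)\asymp\sigma^6$. Therefore
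\[
c\sigma^6\le\bfP(G=0)\bfP(G\ge1)\le\Var G\le\bfE G^2\le C\sigma^6.
\]
Finally, \eqref{stat} with $z=0$ gives
\[
2\sigma^3\ge M-\bfE G=\bfE[\widehat G(m,n)-G]\ge\bfP(G=0)\sum_i\psi(a_i)\ge c\sigma^3.\qedhere
\]
\end{proof}

\section{Characterization of the shape theorem}\label{S6}

Both models are allowed in this section. Let $\lambda'=\Lambda/M$, which equals $\lambda$ or $\lambda\wedge1$.

\begin{lem}\label{conc}
Let $0<\eta\le1$ and $\epsilon>0$.
\begin{enumerate}[(a)]
\item $S\le(1+\eta)M$ on an interval of length $\eta\lambda'/10$ with an endpoint at $\zeta$.
\item If $\Lambda>60$, then $\bfP(|G-M|\ge\epsilon M)\le2e^{-c\epsilon(\epsilon\wedge1)\Lambda}$.
\item If $\Lambda$ exceeds a constant depending only on $\epsilon$, then $\bfP(G\ge(1+\epsilon)M)\ge e^{-2\epsilon\lambda M}$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $\zeta=0$ and, by symmetry, $\min b_j\ge\lambda/2$. For $0\le z\le\lambda'/4$, we have $S'(z)\le\sum_j|\psi'(b_j-z)|\le5S(z)/\lambda'$. As $e^{\eta/2}\le1+\eta$, this gives (a).

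Let $\Lambda>60$. The array is nondegenerate by \eqref{Msig}. Part (a) with $\eta=1$ and Lemma \ref{rep}(b) give $\lambda'\le60(M\vee\sigma)/\sigma^2$. This excludes $M\le\sigma$, so
\begin{equation}\label{ratio}
M^2/\sigma^2\ge\Lambda/60.
\end{equation}
The left tail in (b) now follows from Theorem \ref{T2}(b). The right tail follows from \eqref{chern}, since (a) with $\eta=(\epsilon\wedge1)/2$ gives $I((1+\epsilon)M)\ge\epsilon(\epsilon\wedge1)\Lambda/40$.

For (c), apply Theorem \ref{T2}(a) at $x=(1+\epsilon)M$, rounded up in the geometric model. For large $\Lambda$, we have $x-M\le\frac32\epsilon M$, and $s\ge1$ by \eqref{ratio}. Both $I(x)$ and $s$ are at most $\lambda(x-M)\le\frac32\epsilon\lambda M$, because $I'\le\lambda$ and $1/\sigma\le\lambda$. The factor $cs^{-8}$ is absorbed when $\epsilon\lambda M$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(a)]
Sufficiency is Lemma \ref{conc}(b). Conversely, let $G/M\to1$ in probability. Degenerate arrays have $\bfP(G=0)\ge c$, so the arrays are eventually nondegenerate. Then \eqref{c0} forces $M/\sigma\to\infty$, and $\Lambda\ge M/\sigma$ by Lemma \ref{rep}(a).
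\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(b)]
Shift the two sequences once so that all $a_i,b_j\ge0$; we no longer assume $\zeta=0$. With $K=1\vee(a_1+b_1)$, we have $\lambda/K\le\lambda'\le\lambda$ at every site. Write $S_{m,n}=S^a_m+S^b_n$ for the two sums in \eqref{M}. Both $G$ and $M$ are nondecreasing in $(m,n)$. The $r$th \emph{block} is the set of sites with $2^r\le M<2^{r+1}$.

\emph{Sufficiency.} Fix $0<\eta<1/2$ and put $\delta=\eta/(20K)$. Constants $c',C'$ may depend on $\eta$ and $K$. For $t,\ell>0$, let $\mathcal E(t,\ell)$ be the set of sites with $t\le M\le(1+\eta)t$ and $\ell\le\lambda<2\ell$. We claim that
\begin{equation}\label{brack}
\bfP\big(|G/M-1|>7\eta\text{ at some site of }\mathcal E(t,\ell)\big)\le C'e^{-c't\ell}.
\end{equation}
For $(m,n)\in\mathcal E(t,\ell)$, the domain of $S_{m,n}$ lies in $(-2\ell,2\ell)$. By Lemma \ref{conc}(a), there is $z\in\delta\ell\bbZ$ such that $S_{m,n}\le(1+\eta)^2t$ on $[z,z+\delta\ell]$. Classify the sites by the triple
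\[
\big(z,\ \lfloor S^a_m(z)/(\eta t)\rfloor,\ \lfloor S^b_n(z)/(\eta t)\rfloor\big).
\]
There are at most $C'$ classes. Take a finite subset of one class. Let $(m_1,n_1)$ be its coordinatewise minimum and $(m_2,n_2)$ its coordinatewise maximum.

The domain of $S_{m_2,n_2}$ contains $[z,z+\delta\ell]$. Hence
\[
\lambda(m_2,n_2)\ge\delta\ell,\qquad t\le M(m_2,n_2)\le S_{m_2,n_2}(z)\le(1+\eta)^2t+\eta t\le(1+4\eta)t.
\]
Clearly $\lambda(m_1,n_1)\ge\ell$. Pick a site $(m_1,n')$ in the subset, and let $u\le z$ be in the domain of $S_{m_1,n_1}$. Then $u$ is in the domain of $S_{m_1,n'}$. The function $S^b_{n'}-S^b_{n_1}$ is nondecreasing and is at most $\eta t$ at $z$. So $S_{m_1,n_1}(u)\ge S_{m_1,n'}(u)-\eta t\ge(1-\eta)t$. The case $u\ge z$ is symmetric, and we conclude that $M(m_1,n_1)\ge(1-\eta)t$.

Apply Lemma \ref{conc}(b) at the two corners. Outside an event of probability $C'e^{-c't\ell}$, we have $(1-\eta)^2t\le G\le(1+\eta)(1+4\eta)t$ on the whole subset. Exhausting each class by finite subsets proves \eqref{brack}.

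A nonempty $r$th block is covered by the sets $\mathcal E(t,\ell)$ with $t=2^r(1+\eta)^i$, $0\le i\le\lceil1/\eta\rceil$, and $\ell=2^{j-r-1}\Lambda_r$, $j\ge0$. If $\Lambda_r\ge1$, the corresponding bounds \eqref{brack} sum to at most $C'e^{-c'\Lambda_r}$. Now use \eqref{crit} and Borel--Cantelli, and let $\eta\downarrow0$.

\emph{Necessity.} Assume a.s.\ convergence. It suffices to prove \eqref{crit} for small $\epsilon$. Choose $J\in\bbN$ with $\epsilon2^J\ge8$ and fix a residue class of $r$ modulo $J$. We may assume that it contains infinitely many nonempty blocks. From each of them pick a site with $\Lambda\le\Lambda_r+1$. List these sites in the order of their blocks, and write $G_i,M_i,\Lambda^i$ for the values at the $i$th one. By part (a), $\Lambda^i\to\infty$. After discarding finitely many sites, Lemma \ref{conc}(b) and (c) apply at all of them. For $j<i$,
\[
\epsilon M_i/2\ge\epsilon2^{J(i-j)-2}M_j\ge(1+i-j)M_j.
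\]
Let $G_i'$ be the passage time to the $i$th site after all weights in the rectangles of the earlier sites are set to $0$. The $G_i'$ are independent. A path never returns to the union of those rectangles after leaving it, so
\[
G_i'\le G_i\le G_i'+\max_{j<i}G_j.
\]
The first inequality and the second Borel--Cantelli lemma give $\Sigma:=\sum_i\bfP(G_i'\ge(1+\epsilon/2)M_i)<\infty$. The second inequality and Lemma \ref{conc} give, for every $N$,
\[
\sum_{i\le N}e^{-2\epsilon K\Lambda^i}\le\sum_{i\le N}\bfP(G_i\ge(1+\epsilon)M_i)\le\Sigma+2\sum_{j<i\le N}e^{-c(i-j)\Lambda^j}\le\Sigma+C\sum_{j\le N}e^{-c\Lambda^j}.
\]
Let $2\epsilon K<c$. Since $\Lambda^j\to\infty$, the last sum can be absorbed into the first, up to a constant independent of $N$. Thus $\sum_ie^{-2\epsilon K\Lambda^i}<\infty$. Summing over the $J$ residue classes proves \eqref{crit}.
\end{proof}

\section{The Tracy--Widom approximation}\label{S7}

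We use the following classical facts \cite{TW,HM}. Let $H$ be the operator on $L^2(0,\infty)$ with kernel $\Ai(x+s+t)$. Then $0\le H^2\le1$ and $F(x)=\det(1-H^2)$. The Painlev\'e II representation of $F$ shows that $F,F',F''$ are $O(e^{-c|x|^3})$ as $x\to-\infty$. As $x\to\infty$, it shows that $F',F''$ are $O(e^{-cx^{3/2}})$ and
\begin{equation}\label{Ftail}
-\log(1-F(x))=\tfrac43x^{3/2}+O(\log x).
\end{equation}

Let $\gamma$ be a contour in $\re w\ge1/2$ that is symmetric about the real axis. Orient $\gamma$ and $-\gamma$ upward at their real points nearest to $0$. For $\varphi_\pm\in L^1(\pm\gamma)$, let $H_\pm[\varphi_\pm]$ be the operator on $L^2(0,\infty)$ with kernel
\[
\frac1{2\pi\bfi}\int_{\pm\gamma}\varphi_\pm(w)e^{\mp(s+t)w}dw.
\]
This is an integral of rank-one operators of norm at most $1$, so $\|H_\pm[\varphi_\pm]\|_1\le\|\varphi_\pm\|_{L^1}$. Applying Andr\'eief's identity twice to the Fredholm series, we get
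\begin{equation}\label{series}
\det(1-H_+[\varphi_+]H_-[\varphi_-])=\sum_{N\ge0}\frac{(-1)^N}{N!^2}\int\det\Big[\frac1{u_i-v_j}\Big]_{i,j\le N}^2\prod_{i=1}^N\varphi_+(u_i)\varphi_-(v_i)\frac{du_i\,dv_i}{(2\pi\bfi)^2},
\end{equation}
where $u_i\in\gamma$ and $v_i\in-\gamma$. The series converges absolutely by Hadamard's inequality.

Put $f_0(w)=w^3/3-xw$. If $\gamma$ goes to infinity along rays with $\pi/5\le|\arg w|\le\pi/4$, then $H_\pm[e^{\pm f_0}]=H$. Let $P_j=\sum_i(u_i^j-v_i^j)$. For a polynomial $Q$ in the $P_j$, let $\langle Q\rangle$ be the series \eqref{series} for $\varphi_\pm=e^{\pm f_0}$, with $Q$ inserted in each integral.

\begin{lem}\label{vir}
$\langle P_3\rangle=-xF'$, $\langle P_4\rangle=0$, $\langle P_5\rangle=-x^2F'-F''$ and $\langle P_4^2\rangle=8x^2F'+4F''$.
\end{lem}

\begin{proof}
We have $P_0=0$ and $\langle1\rangle=F$. Differentiating in $x$ gives $\langle P_1\rangle=-F'$ and $\langle P_1^2\rangle=F''$. List the $2N$ variables as $y_p$, with sign $e_p=1$ for the $u_i$ and $e_p=-1$ for the $v_i$. By Cauchy's determinant formula, the integrand is
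\[
\Omega=e^{P_3/3-xP_1}\prod_{p<r}(y_p-y_r)^{2e_pe_r}.
\]
For $j\ge-1$, the integral of $\sum_p\partial_p(y_p^{j+1}Q\Omega)$ vanishes. Since
\[
(j+1)\sum_py_p^j+2\sum_{p<r}e_pe_r\frac{y_p^{j+1}-y_r^{j+1}}{y_p-y_r}=\sum_{i=0}^jP_iP_{j-i},
\]
this reads
\[
\Big\langle\Big(P_{j+3}-xP_{j+1}+\sum_{i=0}^jP_iP_{j-i}\Big)Q+\sum_py_p^{j+1}\partial_pQ\Big\rangle=0.
\]
Taking $Q=1$ and $j=-1,0,1,2$ gives $\langle P_2\rangle=0$ and the first three claims. Taking $Q=P_4$ and $j=-1,1$ gives $\langle P_2P_4\rangle=-4\langle P_3\rangle$ and $\langle P_4^2\rangle=x\langle P_2P_4\rangle-4\langle P_5\rangle$.
\end{proof}

\begin{proof}[Proof of \eqref{edge}]
By Lemma \ref{rep}(d), we may assume that $L$ is smaller than an absolute constant. Let $R=\log(1/L)$. It suffices to treat $-\sqrt R\le x\le R$. Indeed, for $x\le1-\sqrt R$ and for $x\ge R-1$, the explicit terms in \eqref{edge} add up to $O(L^2)$ and $1+O(L^2)$, respectively, so monotonicity in $k$ covers the remaining values. We write $O^*(L^\alpha)$ for $O(L^\alpha e^{CR^{3/4}})$, and note that $e^{CR^{3/4}}=L^{-o(1)}$.

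\emph{Step 1: an exact formula.} Write the coefficients $A_l$ and $B_l$ as integrals over circles $|Z|=\rho$ and $|Y|=1/\rho$, with $\rho>1$ close to $1$. Since $\sum_{i\ge0}Z^{-i-1}Y^i=1/(Z-Y)$, the determinant $\bfP(G\le k)=\det(1-K_{k+1})$ expands as the right side of \eqref{series}, with these circles as contours and with $\varphi_\pm(Z)=(\Psi(Z)Z^{-k})^{\pm1}$.

The form $\det[1/(Z_i-Y_j)]^2\prod dZ_i\,dY_i$ is invariant under M\"obius maps. We substitute $Z=e^z=(1+hw/2)/(1-hw/2)$, and likewise for $Y$. Regard $f$ from \eqref{f} as a function of $w$. By \eqref{Srep},
\begin{equation}\label{fw}
f(0)=0,\qquad f'(w)=\frac1{1-h^2w^2/4}\Big(w^2\int\frac{\nu(dt)}{1-tw}-x\Big).
\end{equation}
The poles of the rational function $e^f$ in the right half-plane lie in $[1/T,2/h]$, and $1/T>1$. The same holds for $e^{-f(-w)}$. We may therefore deform the contours to $\pm\gamma$, where $\gamma$ is the boundary of
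\[
\{w:\re w>0,\ |w|>1,\ |1-h^2w^2/4|<1\}.
\]
Thus $\bfP(G\le k)=\det(1-H_+[e^f]H_-[e^{-f}])$. The function $-f(-w)$ has the form \eqref{fw} with $\nu$ reflected, so it suffices to give the estimates on $\gamma$.

\emph{Step 2: descent along the lemniscate.} The upper half of the right loop of $|1-h^2w^2/4|=1$ is
\[
w=\frac2h\sqrt{2\sin(\theta/2)}\,e^{\bfi(\pi-\theta)/4},\qquad0\le\theta\le\pi.
\]
Here $1-h^2w^2/4=e^{-\bfi\theta}$, so $w\,dw/(1-h^2w^2/4)=2\bfi h^{-2}d\theta$. Write $f=\tilde f-x\sigma z$, where $\tilde f$ is given by \eqref{fw} with $x=0$. Then
\[
\frac d{d\theta}\re\tilde f=-\frac2{h^2}\int\frac{\im w}{|1-tw|^2}\,\nu(dt)\le0.
\]
We have $|w|^2\asymp\theta/h^2$, and $\im w\asymp|w|$ for $\theta\le\pi/2$. Keeping only the contribution of $[\theta/4,\theta/2]$, we get $\re\tilde f\le-c|w|^3/(1+T|w|)^2$. Also, on the loop, $0\le\sigma\re z=2\sigma\log|1+hw/2|\le|w|$. Since $TR\le1$ and $x\ge-\sqrt R$, it follows that $|e^f|\le e^{-cR^2|w|}$ on $\gamma\cap\{|w|\ge R\}$. This part of $\gamma$ contributes $O(L^2)$ to $H_+[e^f]$ in trace norm.

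\emph{Step 3: expansion of the operators.} For $|w|\le R$, \eqref{fw} and Lemma \ref{rep}(d) give $f=f_0+f_1+f_2+O^*(L^{6/5})$, where
\[
f_1=\frac{\kappa w^4}4=O^*(L^{1/2}),\qquad f_2=\Big(\frac L5+\frac{h^2}{12}\Big)w^5-\frac{xh^2w^3}{12}=O^*(L).
\]
Here we used $\int|t|^3d\nu\le3TL\le CL^{6/5}$.

Extend $\gamma\cap\{|w|\le R\}$ radially from its two endpoints to an infinite contour $\gamma'$. As $hR$ is small, $\pi/5\le|\arg w|\le\pi/4$ on $\gamma'\cap\{|w|>1\}$. Hence $|e^{f_0}|\le C\exp(-c|w|^3+\sqrt R|w|)$ on $\gamma'$. For each fixed $j$, the function $w^je^{f_0}$ therefore has $L^1$ norm $O^*(1)$ on $\gamma'$, to which $|w|\ge R$ contributes $O(L^2)$. On $\pm\gamma'$, define
\[
H_\pm(\epsilon)=H_\pm\Big[e^{\pm f_0}\big(1\pm\epsilon f_1+\epsilon^2(\tfrac12f_1^2\pm f_2)\big)\Big].
\]
We have shown that
\begin{equation}\label{ops}
\|H_\pm[e^{\pm f}]-H_\pm(1)\|_1=O^*(L^{6/5}),\qquad\|H_\pm(\epsilon)-H\|_1=O^*(L^{1/10})\ \text{ for }|\epsilon|\le L^{-2/5}.
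\end{equation}

\emph{Step 4: expansion of the determinant.} For every trace class $E$,
\begin{equation}\label{stab}
|\det(1-H^2-E)|\le e^{\|E\|_1}.
\end{equation}
Indeed, compress to a subspace of dimension $N$. Since $0\le1-H^2\le1$, the AM--GM inequality for singular values gives the bound $(1+\|E\|_1/N)^N$. Then let the subspace increase.

By \eqref{stab} and Cauchy's estimate, $E\mapsto\det(1-H^2-E)$ is $C$-Lipschitz on $\|E\|_1\le1/2$. Let $\mathcal D(\epsilon)=\det(1-H_+(\epsilon)H_-(\epsilon))$. Using \eqref{ops} and $\|H\|\le1$, we obtain $\bfP(G\le k)=\mathcal D(1)+O^*(L^{6/5})$. We also obtain $|\mathcal D(\epsilon)|\le e$ for complex $|\epsilon|\le L^{-2/5}$. As $\mathcal D$ is entire, $\mathcal D(1)$ differs from $\mathcal D(0)+\mathcal D'(0)+\frac12\mathcal D''(0)$ by $O(L^{6/5})$. By \eqref{series}, the last expression equals
\[
F+\frac\kappa4\langle P_4\rangle+\frac{\kappa^2}{32}\langle P_4^2\rangle+\Big(\frac L5+\frac{h^2}{12}\Big)\langle P_5\rangle-\frac{xh^2}{12}\langle P_3\rangle.
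\]
Lemma \ref{vir} turns this into the main terms of \eqref{edge}.
\end{proof}

\begin{proof}[Proof of \eqref{BE}]
The upper bound follows from \eqref{edge} and Lemma \ref{rep}(d). By the same lemma, the coefficient of $F''$ in \eqref{edge} is at most $-3L/40$. The functions $x^2F'$ and $F''$ are linearly independent, since a nonzero multiple of $e^{\beta x^3}$ is not integrable for any $\beta$. So they are linearly independent on some compact interval, and there the correction term in \eqref{edge} has supremum norm at least $cL$ and Lipschitz constant at most $CL$. The admissible values of $x$ are spaced by $h\le\sqrt{12L}$. Hence $D\ge cL$ whenever $L\le L_0$, for an absolute $L_0>0$.

It remains to exclude a sequence of arrays with $L\ge L_0$ and $D\to0$. Taking $k=-1$ and using \eqref{Msig}, we have $D\ge F(-2\sigma^2-1)$. So $\sigma\to\infty$ along such a sequence. Pass to a subsequence along which $\nu$ converges weakly to $\nu_\infty$, and the extreme points of its support converge to $-T_-\le0\le T_+$. Then $\nu_\infty\{\pm T_\pm\}\ge T_\pm^3$. Also $\int t^2d\nu_\infty\ge L_0$, so by symmetry we may assume $T_->0$.

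By \eqref{Srep}, the convex functions $w\mapsto(S(w/\sigma)-M)/\sigma$ converge locally uniformly to
\[
Q(w)=w^2\int\frac{\nu_\infty(dt)}{1-tw}\qquad\text{on }(-1/T_-,1/T_+),
\]
where $1/0=\infty$. The function $Q$ tends to $\infty$ at both ends of this interval. Hence $I(\lceil M+s\sigma\rceil)\to I_\infty(s):=\int(s-Q(w))^+dw$. On the other hand, $\bfP(G\ge M+s\sigma)\to1-F(s)$. Theorem \ref{T2}(a) and \eqref{Ftail} give
\begin{equation}\label{Iinf}
I_\infty(s)=\tfrac43s^{3/2}+O(\log s)\qquad\text{as }s\to\infty.
\end{equation}

Let $w_-<0<w_+$ solve $Q(w)=s$, and put $\rho=1/T_-$. Then $I_\infty'(s)=w_+-w_-\le w_++\rho$. By \eqref{Iinf}, $w_+$ is unbounded, so $T_+=0$. Consequently, $Q(w)/w^2\to\nu_\infty\{0\}$ as $w\to\infty$, and \eqref{Iinf} forces $\nu_\infty\{0\}=1/4$. The remaining mass lies in $[-1/\rho,0)$, so for $w>0$,
\[
Q(w)\ge\frac{w^2}4+\frac34\cdot\frac{w^2}{1+w/\rho}=\frac14\Big(w+\frac{3\rho}2\Big)^2+O(1).
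\]
Thus $w_+\le2\sqrt s-3\rho/2+o(1)$, and $I_\infty'(s)\le2\sqrt s-\rho/2+o(1)$. Integrating, we contradict \eqref{Iinf}.
\end{proof}

\end{document}
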